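\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Cexp}{\C_{\exp}}
\newcommand{\ga}{\mathbb G_{\mathrm a}}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fbase}{F_{\mathrm{base}}}
\newcommand{\GCF}{\Gamma\mathrm{CF}_{\mathrm{CCP}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\subs}{\subseteq}
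\newcommand{\sups}{\supseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\td}{trd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\title{Quasiminimality of $\Gamma$-closed fields without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential fields, quasiminimality, categoricity, predimension, foliations}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bays and Kirby that exponential-algebraic closedness implies quasiminimality of the complex exponential field, in its general form for analytic $\Gamma$-fields. The proof is a back-and-forth argument inside $\C$. It uses no amalgamation, excellence or weak Zilber--Pink theorem, and it includes the case of Ax's theorem that it needs. The same back-and-forth gives their categoricity theorem for pseudo-analytic $\Gamma$-fields, again without amalgamation.
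\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Exponential fields}
A structure is \emph{quasiminimal} if each of its subsets definable with parameters is countable or has countable complement. The complex field has this property with ``finite'' in place of ``countable''. In the exponential field $\Cexp$ the integers are definable, so quasiminimality is the most one can ask for. Zilber conjectured that it holds, and in \cite{Zil05} he proposed axioms for $\Cexp$ which have one model, a quasiminimal one, in each uncountable cardinality.

His axioms include Schanuel's conjecture. Bays and Kirby completed his construction, and showed that for quasiminimality one only has to solve certain systems of equations.

\begin{theorem}[{\cite[Theorem~1.5]{BK}}]\label{exp thm}
Exponential-algebraic closedness of $\Cexp$ implies its quasiminimality.
\end{theorem}

\subsection{The general setting: $\Gamma$-fields}
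In \cite{BK} the graph of exponentiation is replaced by a subgroup $\Gamma$ of a product of two algebraic groups. This covers the exponential maps of simple abelian varieties and analytic correspondences between them. The main results are as follows, with the definitions recalled in later sections.

\begin{theorem}[{\cite[Theorem~1.7]{BK}}]\label{cat thm}
Let $\Fbase$ be an essentially finitary $\Gamma$-field, of any of the types \textup{(EXP)}, \textup{(COR)}, \textup{(DEQ)}. Then the axioms $\GCF(\Fbase)$ have a unique model in every uncountable cardinality, up to isomorphism, and all their models are quasiminimal.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.8]{BK}}]\label{ccp thm}
Every analytic $\Gamma$-field has the countable closure property.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.9]{BK}}]\label{qm thm}
Every $\Gamma$-closed analytic $\Gamma$-field is quasiminimal.
\end{theorem}

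We prove all three. Theorem~\ref{exp thm} is a special case of Theorem~\ref{qm thm}.

The proof of Theorem~\ref{qm thm} in \cite{BK} identifies the complex structure with an abstract model. It requires an amalgamation theorem for purely $\Gamma$-transcendental extensions, a Fra\"iss\'e limit, the categoricity theorem for quasiminimal classes, Ax's theorem, and a horizontal version of the weak Zilber--Pink theorem. The later papers \cite{Kir19,GK} follow the same strategy. Our proof of Theorems~\ref{ccp thm} and~\ref{qm thm} quotes only textbook facts. The argument has three stages.
\begin{enumerate}[1.]
\item We compare two given $\Gamma$-fields by back-and-forth. Only one step needs a hypothesis: a generic point of a variety, which already exists on one side, must be matched on the other.
\item For models of $\GCF(\Fbase)$ that step is an axiom, and a countable model is obtained as the union of a chain.
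\item In the analytic case we use the point that already exists. Its locus is foliated by the cosets of a power of $\Gamma$. A L\"owenheim--Skolem choice of base field forces every rational map over that field which is constant on leaves to be constant. We apply this to two maps into Grassmannians. The first gives Ax's inequality. The second gives a Zariski-open set on which every relevant solution is generic.
\end{enumerate}
For Theorem~\ref{cat thm} we quote two general results which \cite{BK} also quotes: Kummer theory over number fields (Fact~\ref{arith fact}) and the categoricity of quasiminimal classes (Fact~\ref{qm fact}). No result proved in \cite{BK} is assumed.

The main new step is Proposition~\ref{leaf prop}(b), and much of the rest adapts earlier ideas. Predimensions come from \cite{Hru93,Zil05}. Good bases, the description of the closure, the reduction in Lemma~\ref{kummer}(ii), the non-splitting argument in Lemma~\ref{Q lemma}, and the idea of working over a closed base come from \cite{BK}. The plan of confining non-generic solutions to a proper subvariety is from \cite{KZ14,BK}. Lemma~\ref{kummer}(i) is Gabber's argument, as worked out in \cite{BGH}. Proposition~\ref{leaf prop}(a) is a case of Ax's theorem \cite{Ax72}, and its proof is a geometric form of his argument with closed differential forms; compare \cite{Kir09,BCFN}. The rationality of the second Grassmannian map is the classical Wronskian argument. Chain constructions like Lemma~\ref{existence} occur in \cite{Kir13}. Wilkie \cite{Wil} runs a back-and-forth inside $\C$ under a different hypothesis, on analytic continuation.

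\subsection{An overview of the paper}
Sections~\ref{alg sec} and~\ref{gamma sec} set up the algebra. Section~\ref{predim sec} is stage~1. Section~\ref{cat sec} is stage~2 and proves Theorem~\ref{cat thm}. Section~\ref{an sec} is stage~3 and proves Theorems~\ref{ccp thm} and~\ref{qm thm}. For those two theorems the reader can omit Fact~\ref{arith fact}, Lemma~\ref{kummer}(ii) and all of section~\ref{cat sec}.

\section{Algebraic background}\label{alg sec}

\subsection{Groups and subgroups}
Let $K_0$ be a countable field of characteristic~$0$. Let $G_2$ be $\gm$ or a simple abelian variety, of dimension $d$. Put $\OO=\End(G_2)$ and $k=\Q\otimes\OO$, a division ring. There are two choices for $G_1$.
\begin{description}
\item[(EXP)] $G_1=\ga^d$ is the Lie algebra of $G_2$, with the induced action of $\OO$.
\item[(COR)] $G_1$ is $\gm$ or a simple abelian variety, of dimension $d$ and not isogenous to $G_2$, and $\End(G_1)$ is identified with $\OO$.
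\end{description}
The groups and the actions of $\OO$ are defined over $K_0$. We write $G=G_1\times G_2$ additively, with projections $\pi_i$. The \emph{semiabelian factors} are $G_2$ and, in case (COR), $G_1$. Let $S$ be their product and $\pi:G\to S$ the projection, which is bijective on torsion. For $r\in\OO^n$ we write $r\cdot x=\sum r_jx_j$ and call this a \emph{form}. We write $\loc(x/L)$ for the locus of $x$ over a field $L$.

We use the following standard facts.
\begin{enumerate}[(G1)]
\item Connected algebraic subgroups of $G_1^p\times G_2^q$ are products of a subgroup of $G_1^p$ and a subgroup of $G_2^q$. If $G_i$ is a semiabelian factor, each proper connected subgroup of $G_i^n$ is killed by a non-zero form. (Use Goursat's lemma and Poincar\'e reducibility.)
\item Let $W$ be an irreducible subvariety of a commutative algebraic group, and $H$ the least algebraic subgroup having a coset that contains $W$. Then $H$ is connected, and for large $s$ summation maps $W^s$ dominantly to a coset of $H$.
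\item A matrix over $\OO$ with $n$ columns and rank $\rho$ over $k$ has a kernel of dimension $d(n-\rho)$ in $G_i^n$, and likewise in its Lie algebra.
\end{enumerate}

\subsection{Division points}
A \emph{division sequence} of $u$ is a sequence $(u_m)_{m\ge1}$ with $u_1=u$ and $lu_{lm}=u_m$. Let $H$ be a semiabelian variety. The division sequences of $0$ form a torsion-free profinite group $T(H)$. If $u$ and $H_\tors$ are rational over a field $E$, then
\[\xi_u:\Gal(E^\alg/E)\to T(H),\qquad \sigma\mapsto(\sigma u_m-u_m)_m\]
is a continuous homomorphism which does not depend on the sequence and is additive in $u$. Its image is the \emph{Kummer group} of $u$ over $E$.

\begin{fact}[{\cite[Theorem~5.2]{Ber}, \cite[Proposition~A.9]{BHP}}]\label{arith fact}
Let $H$ be the product of an abelian variety and a power of $\gm$, defined with its endomorphisms over a number field $K_1$. If $u\in H(K_1)$ lies in no proper algebraic subgroup, its Kummer group over $K_1(H_\tors)$ has finite index in $T(H)$.
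\end{fact}

Now let $H$ be a product of copies of the semiabelian factors. Call $u\in H$ \emph{free over $L$} if, for each $i$, no non-zero form in the $G_i$-coordinates of $u$ has its value in $G_i(L)$. Define \emph{free over torsion} in the same way.

\begin{lemma}\label{kummer}
The Kummer group of $u\in H(E)$ over $E$ has finite index in $T(H)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $E$ is finitely generated over an algebraically closed field $L\sups K_0$, and $u$ is free over $L$.
\item $K_0$ is a number field, $E$ is finitely generated over $K_0(S_\tors)$, and $u$ is free over torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $s$ copies $(E^j,u^j)$ of $(E,u)$, algebraically independent over $L$, with compositum $E^*$. By (G1) and (G2), $v=\sum u^j$ is generic in $H$ over $L$ for large $s$. The $m$-th division points of $v$ are then all generic, hence conjugate over $L(v)$. So the Kummer group of $v$ over $L(v)$ is $T(H)$. The field $E^*\cap L(v)^\alg$ is finite over $L(v)$, so the Kummer group of $v$ over $E^*$ has finite index. Since $\xi_v=\sum\xi_{u^j}$, it is contained in the Kummer group of $u$ over $E$.

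(ii) We may apply an isogeny of $H$ to $u$, add coordinates to $u$, and enlarge $E$. So assume $u=(u',u'')\in H'\times H''$, with $u'$ algebraic over $\Q$ and $u''$ free over $\Q^\alg$. Adding a non-torsion algebraic point where necessary, assume that each semiabelian factor occurs in $H'$. By (i) for $E\Q^\alg$, the Kummer group of $u$ contains a subgroup of finite index in $0\times T(H'')$. Its projection to $T(H')$ is the Kummer group of $u'$ over $E\cap\Q^\alg$. That field is finite over $K_0(H'_\tors)$, so the projection has finite index by Fact~\ref{arith fact}.
\end{proof}

\section{$\Gamma$-fields}\label{gamma sec}

\subsection{$\Gamma$-fields and their subspaces}
\begin{defn}
A \emph{base} is a countable field $K$ generated over $K_0$ by a divisible $\OO$-submodule $\Gamma_0$ of $G(K)$, such that each $\pi_i\Gamma_0$ contains all the torsion of $G_i$ and one of the following holds.
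\begin{enumerate}[(B1)]
\item For some algebraically closed $L$ with $K_0\subs L\subs K$, each $\pi_i\Gamma_0$ contains $G_i(L)$ and has finite rank over it.
\item $K_0$ is a number field and $\Gamma_0$ has finite rank.
\item $\Gamma_0$ contains all the torsion of $G$.
\end{enumerate}
\end{defn}
In the terms of \cite{BK}, an essentially finitary $\Fbase$ of type (EXP) or (COR) is finitely generated over a countable full $\Gamma$-field, giving (B1), or is finitely generated, giving (B2). Type (DEQ) gives (B3). Fix a base $\Fbase=(K,\Gamma_0)$.

\begin{defn}
A \emph{$\Gamma$-field} over the base is a field $F\sups K$ with a divisible $\OO$-submodule $\Gamma\sups\Gamma_0$ of $G(F)$, such that every point of $\Gamma$ with a zero projection lies in $\Gamma_0$. It is \emph{full} if $F$ is algebraically closed and $\pi_i\Gamma=G_i(F)$ for $i=1,2$.
\end{defn}
Each $\pi_i$ embeds $\Gamma/\Gamma_0$ in the torsion-free group $G_i(F)/\pi_i\Gamma_0$, so $\Gamma/\Gamma_0$ is a $k$-vector space. In the full case this embedding is onto, so the divisibility of $\Gamma$ follows from the other conditions.

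By a \emph{subspace} we mean the preimage $A\subs\Gamma$ of a $k$-subspace of $\Gamma/\Gamma_0$. Spans $\gen b$, independence, bases and dimension of subspaces refer to this vector space. For $\gamma\in\Gamma$ we have
\begin{equation}\label{proj}
\pi_i\gamma\in\pi_iA\ \Longrightarrow\ \gamma\in A .
\end{equation}
For $b\in\Gamma^n$, the subspace $A+\gen b$ is generated as an $\OO$-module by $A$ and the entries of any one division sequence of $b$ in $\Gamma^n$. We write $K(A)$ for the field generated by $A$. An \emph{isomorphism} $A\to A'$ between subspaces of $(F,\Gamma)$ and $(F',\Gamma')$ is a field isomorphism $K(A)\to K(A')$ over $K$ carrying $A$ onto $A'$.

\subsection{Good bases}
Let $F$ and $F'$ be full. A tuple $b\in\Gamma^n$ is \emph{good} over $A$ if each division sequence of $b$ in $G^n(F)$ is conjugate over $K(A)(b)$ to one in $\Gamma^n$. It is then good over every smaller subspace too.

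\begin{lemma}\label{good}
\begin{enumerate}[(a)]
\item Suppose that $A$ is finite-dimensional, or that $K(A)$ is algebraically closed and $\pi_iA=G_i(K(A))$ for $i=1,2$. If $b\in\Gamma^n$ is independent over $A$, then some division point of $b$ in $\Gamma^n$ is good over $A$.
\item Let $b$ be good over $A$ and let $f:A\to A'$ be an isomorphism. If $f$ extends to a field embedding sending $b$ to $b'\in\Gamma'^n$, then it extends to an isomorphism $A+\gen b\to A'+\gen{b'}$ sending $b$ to $b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Under (B3), every division point of $b$ lies in $\Gamma^n$ and there is nothing to prove. Otherwise we choose a field $L$ and groups $D_i$. In the second case of the statement let $L=K(A)$, and in the first case under (B1) take the field $L$ given there; for both, put $D_i=G_i(L)$. In the first case under (B2), put $L=K_0(S_\tors)$ and $D_i=(G_i)_\tors$.

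Let $a$ list bases of $\pi_iA$ over $D_i$ for the semiabelian factors $G_i$. Division in $\ga^d$ is rational, so $K(A)$ is generated by the division points of $a$ over a finitely generated extension $E$ of $L(a)$. By \eqref{proj}, Lemma~\ref{kummer} applies to $(a,\pi b)$ over $E(b)$. Restricting to the automorphisms that fix the division points of $a$, we see that the Kummer group of $\pi b$ over $K(A)(b)$ has finite index. So it contains $mT(S^n)$ for some $m\ge1$.

Take $c\in\Gamma^n$ with $mc=b$. If $\xi_{\pi b}(\sigma)=m\tau$, then $\sigma$ fixes $c$ and $\xi_{\pi c}(\sigma)=\tau$. Hence all division sequences of $c$ are conjugate over $K(A)(c)$, and $c$ is good.

(b) Extend the embedding to an isomorphism $g:K(A)(b)^\alg\to K(A')(b')^\alg$, and take a division sequence $(b'_m)$ of $b'$ in $\Gamma'^n$. After composing $g$ with an automorphism over $K(A)(b)$, every $g^{-1}(b'_m)$ lies in $\Gamma^n$. Then $g$ carries $A+\gen b$ onto $A'+\gen{b'}$.
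\end{proof}

\section{Predimension and strong extensions}\label{predim sec}

\subsection{Predimension}
For subspaces $A\subs B$ with $B/A$ finite-dimensional, put
\[\delta(B/A)=\td(K(B)/K(A))-d\dim_k(B/A).\]
We write $\delta(b/A)$ for $\delta(A+\gen b/A)$, and omit $A$ when it is $\Gamma_0$. The function $\delta$ is additive in towers. For any subspace $C\sups A$ we have
\begin{equation}\label{submod}
\delta(B/A)\ \ge\ \delta(B+C/C)+\delta(B\cap C/A),
\end{equation}
since a basis of $B$ over $B\cap C$ stays independent over $C$, while its transcendence degree can only drop.

A subspace $A$ is \emph{strong} if $\delta(b/A)\ge0$ for all tuples $b$ from $\Gamma$. It is \emph{closed} if $\delta(b/A)>0$ for all $b$ not contained in $A$. Both notions are transitive, by \eqref{submod}. If $A$ is strong, then $\Gamma\cap G(K(A))=A$, and every $B$ with $\delta(B/A)=0$ is strong. We write $\St(F)$ for the set of finite-dimensional strong subspaces.

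For the rest of this section, all $\Gamma$-fields are full and have $\Gamma_0$ strong.

\subsection{Pregeometry}
Call $\gamma\in\Gamma$ a \emph{lift} of $t\in F$ if $\pi_1\gamma$ is algebraic over $K(t)$ and $t\in K(\pi_1\gamma)$. Lifts exist, because a non-constant rational function on $G_1$ over $K$ omits only finitely many values, and so takes a value in $t+\Z$. A division point in $\Gamma$ of a lift is a lift. A lift has $\delta(\gamma/A)\le1$ for every $A$.

Let $C$ be closed. If a projection of $\gamma\in\Gamma$ is algebraic over $K(C)$, then $\delta(\gamma/C)\le0$, so $\gamma\in C$. In particular $C$ contains all lifts of elements of $K(C)^\alg$. Thus $(K(C),C)$ is a full $\Gamma$-field. We call $K(C)$ a \emph{closed subfield}. We write $\cl(X)$ for the least closed subfield containing $X$, whose existence is part of the next lemma, and $\cl(A)$ for $\cl(K(A))$. This is the $\Gamma$-closure of \cite{BK}.

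\begin{lemma}\label{closure}
Let $A\in\St(F)$.
\begin{enumerate}[(a)]
\item $\cl(A)$ is the directed union of the fields $K(B)$ with $\delta(B/A)=0$.
\item If $\gamma$ is a lift of $t\notin\cl(A)$, then $\delta(\gamma/A)=1$, the subspace $A+\gen\gamma$ is strong, and $\pi_2\gamma$ is generic in $G_2$ over $K(A)(t)^\alg$.
\item For finite $X\subs F$ there is $B\in\St(F)$ with $X\subs K(B)$ and $\cl(X)=\cl(B)$.
\item $\cl$ is a pregeometry on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\delta(B/A)=0$ and $C\sups A$, then $\delta(B+C/C)\le0$ by \eqref{submod}. Taking $C$ closed shows that $B\subs C$. Taking $C$ with $\delta(C/A)=0$ shows that these $B$ form a directed system. Let $\hat A$ be its union. If $\delta(b/\hat A)\le0$, then $\delta(b/B)\le0$ for some $B$ in the system, so $B+\gen b$ is in the system. Thus $\hat A$ is closed.

(b) By (a), every finite-dimensional $B\sups A+\gen\gamma$ has $\delta(B/A)\ge1\ge\delta(\gamma/A)$. This gives the first two claims. The third follows from $\td(\gamma/K(A))=d+1$.

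(c) Start with $\Gamma_0$ and add the elements of $X$ in turn, using (a) or (b). Each step stays inside every closed subfield containing $X$.

(d) A directed union of closed subspaces is closed, as in (a). So by (c), $\cl$ is defined on all sets and has finite character. For exchange, let $s\in\cl(A,t)\smallsetminus\cl(A)$, and take lifts $\gamma_s,\gamma_t$. By (a) and (b), there is $B\sups A+\gen{\gamma_s,\gamma_t}$ with $\delta(B/A)=1$. Then $\delta(B/A+\gen{\gamma_s})=0$, so $t\in\cl(A,s)$.
\end{proof}

The dimension of a $\Gamma$-field means its dimension for $\cl$. The \emph{countable closure property} says that finite sets have countable closure.

\subsection{Extending isomorphisms}
An irreducible variety $V\subs G^n$ is \emph{free} if $x\mapsto r\cdot\pi_ix$ is non-constant on $V$ for $i=1,2$ and all non-zero $r\in\OO^n$. It is \emph{rotund} if $\dim(PV)\ge d\rk P$ for every $n\times n$ matrix $P$ over $\OO$. We call $V$ \emph{balanced} if it is irreducible, free, rotund and of dimension $dn$, with $n\ge1$.

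\begin{defn}\label{absorb}
We say that $F'$ \emph{absorbs} $F$ if the following holds. Let $f:A\to A'$ be an isomorphism with $A\in\St(F)$ and $A'\in\St(F')$, and let $\bar f:K(A)^\alg\to K(A')^\alg$ extend it. If $b\in\Gamma^n$ and $V=\loc(b/K(A)^\alg)$ is balanced, then $\bar f(V)$ contains a point of $\Gamma'^n$ which is independent over $A'$.
\end{defn}

\begin{prop}\label{extend}
Let $I$ be the set of isomorphisms from members of $\St(F)$ to members of $\St(F')$, and let $f:A\to A'$ be in $I$.
\begin{enumerate}[(a)]
\item If $t\notin\cl(A)$ and $t'\notin\cl(A')$, then $f$ has an extension in $I$ sending $t$ to $t'$.
\item If $F'$ absorbs $F$ and $\delta(B/A)=0$, then $f$ has an extension in $I$ with domain $B$.
\item If $F$ and $F'$ are infinite-dimensional and absorb each other, then $I$ is a back-and-forth system between $(F;+,\cdot,\Gamma)$ and $(F';+,\cdot,\Gamma')$.
\end{enumerate}
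\end{prop}
\begin{proof}
(a) Choose a lift $\gamma$ of $t$ which is good over $A$. Extend $f$ to an isomorphism $g:K(A)(t)^\alg\to K(A')(t')^\alg$ with $g(t)=t'$. Choose $\gamma'\in\Gamma'$ with $\pi_1\gamma'=g(\pi_1\gamma)$; it is a lift of $t'$. By Lemma~\ref{closure}(b), $g$ extends to a field embedding sending $\gamma$ to $\gamma'$, and $A+\gen\gamma$ and $A'+\gen{\gamma'}$ are strong. Apply Lemma~\ref{good}(b).

(b) By induction on $n=\dim_k(B/A)$, we may assume that $n\ge1$ and that no subspace strictly between $A$ and $B$ has predimension $0$ over $A$. Take a good basis $b$ of $B$ over $A$, put $V=\loc(b/K(A)^\alg)$, and extend $f$ to $\bar f$. Then $\dim V=dn$, and $V$ is rotund because $\delta(Pb/A)\ge0$ for every $P$.

We claim that $\bar f(V)$ contains some $b'\in\Gamma'^n$ independent over $A'$. If $V$ is free, this is the hypothesis. Otherwise some $r\cdot\pi_ib$ with $r\ne0$ is algebraic over $K(A)$. Then $\delta(r\cdot b/A)=0$, so $n=1$ by minimality, and $V$ is the fibre of $\pi_i$ over a point $x=\pi_ib$ algebraic over $K(A)$. By \eqref{proj}, $x\notin\pi_iA$. Hence any $b'\in\Gamma'$ with $\pi_ib'=\bar f(x)$ will do.

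Since $A'$ is strong, $\td(b'/K(A'))\ge dn$. So $b'$ is generic in $\bar f(V)$, and $\delta(b'/A')=0$, so that $A'+\gen{b'}$ is strong. Apply Lemma~\ref{good}(b).

(c) The identity on $\Gamma_0$ is in $I$. Members of $I$ respect $\Gamma$ because $\Gamma\cap G(K(A))=A$. An element of $F$ can be added to the domain of $f$ by (b) if it lies in $\cl(A)$, and by (a) otherwise. The other direction is symmetric.
\end{proof}

\begin{corollary}\label{qm cor}
If $F$ has the countable closure property and absorbs itself, then it is quasiminimal.
\end{corollary}
\begin{proof}
We may assume that $F$ is uncountable, hence infinite-dimensional. Let $X\subs F$ be definable over $K(A)$, where $A\in\St(F)$. The maps in a back-and-forth system are elementary. So by Proposition~\ref{extend}(a) and (c), all elements outside the countable set $\cl(A)$ have the same type over $K(A)$. Thus $X$ contains all of them or none.
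\end{proof}

\section{Categoricity}\label{cat sec}

\subsection{The axioms and a countable model}
The axioms $\GCF(\Fbase)$ of \cite[Theorem~8.2]{BK} use the ring language with $\Gamma$ and constants for $K$. In our terms they are as follows.
\begin{description}
\item[1, 2] $F$ is a full $\Gamma$-field over the base.
\item[3] $\Gamma_0$ is strong.
\item[4] For every balanced $V\subs G^n$ over $F$ and every finite tuple $a$ from $\Gamma$, some point of $V\cap\Gamma^n$ is independent over $\gen a$.
\item[5] $F$ has the countable closure property.
\end{description}
Axiom~2 in \cite{BK} also requires $\Gamma\cap G(K)=\Gamma_0$, which follows from axiom~3. By axiom~4, any model absorbs any other, and itself.

\begin{lemma}\label{existence}
The axioms have a countable infinite-dimensional model.
\end{lemma}
\begin{proof}
Work in an uncountable algebraically closed extension of $K$. Suppose $(K(A),A)$ is a countable $\Gamma$-field. Let $V$ be one of the following:
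\begin{itemize}
\item the group $G$;
\item a fibre $\pi_i^{-1}(x)$, with $x\in G_i(K(A)^\alg)\smallsetminus\pi_iA$;
\item a balanced variety over $K(A)^\alg$.
\end{itemize}
Take $b$ generic in $V$ over $K(A)^\alg$. Let $A^+$ be the $\OO$-module generated by $A$ and the entries of a division sequence of $b$. In each case $r\cdot\pi_ib\notin\pi_iA$ for $r\ne0$ and $i=1,2$. So $A^+$ has no new points with a zero projection, and $(K(A^+),A^+)$ is a $\Gamma$-field with basis $b$ over $A$. In each case $V$ is rotund, so $A$ is strong in $A^+$.

Iterate to get a chain $\Gamma_0=A_0\subs A_1\subs\cdots$, with union $\Gamma$, and put $F=K(\Gamma)^\alg$. There are only countably many tasks, so we can arrange that $\pi_i\Gamma=G_i(F)$, and that $G$ and each balanced variety over $F$ are used infinitely often. Every $A_j$ is strong by transitivity, and axioms 1--5 follow.

If $F$ were finite-dimensional, then $F=\cl(A_j)$ for some $j$. Each later $A_l$ would lie in some $B$ with $\delta(B/A_j)=0$, giving $\delta(A_l/A_j)\le0$ since $A_l$ is strong. This fails once $G$ has been used again.
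\end{proof}

\subsection{Quasiminimal classes}
We need the following case of \cite[Theorem~2.3 and Corollary~5.3]{BHHKK}. Types in this statement are quantifier-free.

\begin{fact}\label{qm fact}
Let $M$ be a countable structure in a countable language, with an infinite-dimensional pregeometry $\cl$. Suppose that:
\begin{enumerate}[(Q1)]
\item automorphisms preserve $\cl$, and finite tuples of the same type are conjugate under $\Aut(M)$;
\item for finite $c$, all elements outside $\cl(c)$ have the same type over $c$;
\item for every closed set $N$ and finite tuple $x$, there is a finite tuple $c$ from $N$ such that tuples from $N$ with the same type over $c$ have the same type over $cx$.
\end{enumerate}
Let $\K(M)$ be the least class which contains $M$ and its closed substructures, and is closed under isomorphisms and directed unions of closed embeddings. Then $\K(M)$ has exactly one member of each cardinal dimension, up to isomorphism.
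\end{fact}
In the notation of \cite{BHHKK}, (Q1) gives QM1 and homogeneity over $\emptyset$. Together with (Q2) it gives QM4, and then (Q3) gives QM5 by the cited corollary.

\begin{lemma}\label{Q lemma}
Let $M$ be countable and infinite-dimensional, satisfy axioms 1--3, and absorb itself. Add a predicate for each orbit of $\Aut(M/K)$ on finite tuples. Then $M$ satisfies the hypotheses of Fact~\ref{qm fact}.
\end{lemma}
\begin{proof}
The language is countable because $M$ is, and (Q1) holds by construction. By Proposition~\ref{extend}(c), isomorphisms between members of $\St(M)$ extend to automorphisms. So (Q2) follows from Lemma~\ref{closure}(c) and Proposition~\ref{extend}(a).

For (Q3), write $N=K(C)$ with $C$ closed. Among the subspaces $B$ of finite dimension over $C$ with $x$ in $K(B)$, choose one minimising $\delta(B/C)$. It is strong. Take a good basis $b$ of $B$ over $C$ with $x$ in $N(b)$. Choose $c$ from $N$ so that $\loc(b/N)$ is defined over $K(c)$ and $x$ is in $K(c,b)$.

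Suppose that $a$ and $\sigma a$ are tuples from $N$, where $\sigma$ is an automorphism fixing $c$. Take $A\in\St(M)$ with $c,a$ in $K(A)$ and $\cl(A)=\cl(c,a)$. Then $A$ and $\sigma A$ lie in $C$, and $b$ has the same locus over $K(A)$ and over $K(\sigma A)$ as over $N$. By Lemma~\ref{good}(b), the restriction of $\sigma$ to $K(A)$ extends to an isomorphism $A+\gen b\to\sigma A+\gen b$ fixing $b$.

Every finite-dimensional subspace between $A+\gen b$ and $B$ has the form $X+\gen b$ with $A\subs X\subs C$, and its predimension over $A+\gen b$ is $\delta(X/A)\ge0$. So $A+\gen b$ is strong by transitivity, and likewise $\sigma A+\gen b$. Our isomorphism therefore extends to an automorphism, which fixes $c$ and $x$ and sends $a$ to $\sigma a$.
\end{proof}

\begin{prop}\label{unique}
Let $F_1,F_2$ satisfy axioms 1--3 and~5 and have the same uncountable cardinality. If $F_i$ absorbs $F_j$ for all $i,j$, then $F_1\cong F_2$ over $K$.
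\end{prop}
\begin{proof}
Consider the closed subfields $N$ of dimension $\aleph_0$ in $F_1$ or $F_2$. They are countable and full. By transitivity, strongness and closure in $N$ agree with those in the ambient field. These subfields absorb one another and themselves, because the point provided by Definition~\ref{absorb} has predimension $0$ over $A'$ and so lies in $\cl(A')$. By Proposition~\ref{extend}(c), they are all isomorphic to one of them, $M$.

Transport the predicates of Lemma~\ref{Q lemma} from $M$ to each $N$. The result does not depend on the isomorphism used. If $N\subs N'$, then Proposition~\ref{extend}(c) shows that each finite tuple of $N$ is fixed by some isomorphism $N\to N'$. So the inclusion respects the predicates. Thus $F_1$ and $F_2$ are directed unions of closed embeddings of copies of $M$, and lie in $\K(M)$. By axiom~5 their dimension equals their cardinality, so Fact~\ref{qm fact} applies.
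\end{proof}

\begin{proof}[Proof of Theorem~\ref{cat thm}]
Quasiminimality is Corollary~\ref{qm cor} and uniqueness is Proposition~\ref{unique}. For existence, take $M$ from Lemma~\ref{existence} and expand it as in Lemma~\ref{Q lemma}.

Every closed subfield $N$ of $M$ is a model. Indeed, given $V$ and $a$ over $N$ as in axiom~4, take $A\in\St(N)$ containing $a$ with $V$ defined over $K(A)$. A point of $V\cap\Gamma^n$ in $M$ which is independent over $A$ has predimension $0$ over $A$, so it lies in $N$.

In a directed union of models along closed embeddings, axioms 1--4 hold and each member remains closed, since these conditions involve finitely many points at a time. So the closure of a finite set is computed in one member, and axiom~5 holds too. Hence every member of $\K(M)$ is a model, with $\cl$ as its pregeometry. The member of uncountable dimension $\kappa$ has cardinality $\kappa$.
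\end{proof}

\section{The analytic models}\label{an sec}

\subsection{Choice of the base}
Let $G$ be as in section~\ref{alg sec}, over $\C$. Let $\mathfrak l\subs\Lie G(\C)$ be the graph of a $\C$-linear isomorphism $\Lie G_1\to\Lie G_2$ which commutes with $\OO$, and put $\Gamma=\exp(\mathfrak l)$. The structure $\C_\Gamma=(\C;+,\cdot,\Gamma)$ is an \emph{analytic $\Gamma$-field}. In case (EXP), the identity isomorphism gives the graph of the exponential map of $G_2$.

We say that $\C_\Gamma$ is \emph{$\Gamma$-closed} if $V\cap\Gamma^n$ is Zariski-dense in $V$ for every balanced $V\subs G^n$. For $\Cexp$ this is exponential-algebraic closedness.

\begin{defn}
Let $K\subs\C$ be a countable algebraically closed field over which $G$, the action of $\OO$ and $\mathfrak l$ are defined. We call $K$ \emph{reflecting} if, for every subvariety $V\subs G^n$ over $K$, the set $\{z\in\mathfrak l^n:\exp z\in V(K)\}$ is dense in $\{z\in\mathfrak l^n:\exp z\in V(\C)\}$ for the Euclidean topology.
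\end{defn}

\begin{lemma}\label{reflect}
Every countable subset of $\C$ lies in a reflecting field. If $K$ is reflecting and $\Gamma_0=\Gamma\cap G(K)$, then $(K,\Gamma_0)$ is a base and $\C_\Gamma$ is a full $\Gamma$-field over it.
\end{lemma}
\begin{proof}
There are countably many varieties over a countable field, and every subset of $\mathfrak l^n$ is separable. So we can adjoin countably many points for each variety, take the algebraic closure, and repeat $\omega$ times.

For $x\in G_i(\C)$, the set of $z\in\mathfrak l$ with $\pi_i\exp z=x$ is non-empty and discrete. If $x\in G_i(K)$, density for $V=\pi_i^{-1}(x)$ therefore puts every point of $\Gamma$ above $x$ in $\Gamma_0$. Also $\Gamma_0$ is divisible, since $\Gamma$ is divisible and $K$ is algebraically closed. This proves the second claim, with (B1) holding for $K_0=L=K$.
\end{proof}

\subsection{Leaves}
\begin{prop}\label{leaf prop}
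Let $K$ be reflecting, let $\zeta\in\Gamma^N$ be independent over $\Gamma_0$ with $N\ge1$, and put $W=\loc(\zeta/K)$.
\begin{enumerate}[(a)]
\item $\delta(\zeta)>0$.
\item There is a non-empty Zariski-open $W^\circ\subs W$, defined over $K$, such that every $\zeta'\in W^\circ\cap\Gamma^N$ with $\delta(\zeta')\ge\delta(\zeta)$ is independent over $\Gamma_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\g=\Lie G^N(\C)$ and $\h=\mathfrak l^N$, of dimensions $2dN$ and $dN$. Identify every tangent space of $G^N$ with $\g$ by translation, and write $\log$ for the local inverse of $\exp$ at $0$. Choose a non-empty smooth open $W^\circ\subs W$ over $K$ on which $T_wW\cap\h$ has constant dimension $e$. The generic point $\zeta$ lies in $W^\circ$, and still does whenever we shrink $W^\circ$ over $K$.

Near a point $w\in W^\circ$, consider the map $q(x)=\log(x-w)+\h$ from $W^\circ$ to $\g/\h$. Its differential at $x$ is the natural map $T_xW\to\g/\h$, which has constant rank. So $q$ is locally a submersion onto a submanifold $Q$. The \emph{leaf} $\Lambda_w$ is a small connected neighbourhood of $w$ in $q^{-1}(0)$. It is a complex manifold of dimension $e$, with tangent spaces $T_xW\cap\h$.

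Since $K$ is reflecting, $\Lambda_\zeta$ contains a point of $W(K)$, however small we take it. As $\zeta$ is generic in $W$ over $K$, we obtain:
\begin{itemize}
\item[$(\dagger)$] A morphism on $W^\circ$ which is defined over $K$ and constant on $\Lambda_\zeta$ takes a $K$-rational value at $\zeta$, and hence is constant.
\end{itemize}

(a) The map $w\mapsto T_wW+\h$ is a morphism over $K$ from $W^\circ$ to a Grassmannian. It is constant on leaves, because $(T_xW+\h)/\h$ is the tangent space of $Q$ at $q(x)$. By $(\dagger)$ it has a constant value $\mathfrak t$.

Let $H$ be the subgroup attached to $W$ in (G2). For large $s$, the sum map from $(W^\circ)^s$ to a coset of $H$ is dominant, so it is a submersion somewhere. The image of its differential is a sum of spaces $T_wW$, so $\Lie H\subs\mathfrak t$. If $r\cdot\pi_2x$ were constant on $W$ for some $r\ne0$, its value would be in $G_2(K)$, and \eqref{proj} would give $r\cdot\zeta\in\Gamma_0$. So $H\sups0\times G_2^N$ by (G1), and
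\[\mathfrak t\sups\h+(0\times\Lie G_2^N)=\g .\]
Therefore $e=\dim W-dN=\delta(\zeta)$. Finally $e>0$, since $\Lambda_\zeta$ contains a $K$-point and $\zeta$ is not one.

(b) Let $U_w\subs\g$ be the span of all the tangent spaces of $\Lambda_w$. By the identity theorem, any non-empty open part of $\Lambda_w$ gives the same span. So $w\mapsto U_w$ is well defined and constant on leaves. We check that it is rational.

Shrink $W^\circ$ so that the spaces $T_wW\cap\h$ have a frame of regular vector fields $D_1,\dots,D_e$ over $K$. Let $v_j:W^\circ\to\g$ be $D_j$ regarded as a regular map. A linear functional kills $v_j$ along $\Lambda_w$ exactly when it kills all the derivatives of $v_j$ along $\Lambda_w$ at $w$. Hence $U_w$ is spanned by the values at $w$ of the regular maps
\[D_{i_1}\cdots D_{i_s}v_j\qquad(s\ge0),\]
which are defined over $K$. Choose a maximal family of these maps linearly independent over the function field of $W$, and shrink $W^\circ$ so that their values are independent everywhere. All larger minors vanish identically, so these values form a basis of $U_w$ at every $w\in W^\circ$. Thus $w\mapsto U_w$ is a morphism over $K$ to a Grassmannian. By $(\dagger)$ it is constant.

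Now let $\zeta'\in W^\circ\cap\Gamma^N$ have $\delta(\zeta')\ge e$. Put $l=\dim_k(\gen{\zeta'}/\Gamma_0)$ and $Y=\loc(\zeta'/K)\subs W$. Take a matrix $P$ over $\OO$ of rank $N-l$ such that $P\zeta'$ has entries in $\Gamma_0$, and let $\mathfrak j$ be its kernel in $\g$. By (G3), $\mathfrak j$ has dimension $2dl$ and $\mathfrak j\cap\h$ has dimension $dl$. The map $P$ is constant on $Y$, so the analytic germ $\log(Y-\zeta')$ at $0$ lies in $\mathfrak j$. Its intersection with $\h$ is therefore cut out by $dl$ equations, and has dimension at least
\[\dim Y-dl=\delta(\zeta')\ge e .\]
This intersection lies in $\log(\Lambda_{\zeta'}-\zeta')$, a germ of a manifold of dimension $e$, so the two germs are equal. It follows that $U_{\zeta'}\subs\mathfrak j$.

But $U_\zeta=U_{\zeta'}$, so $P$ is constant on $\Lambda_\zeta$. By $(\dagger)$, $P\zeta$ has entries in $\Gamma_0$. Since $\zeta$ is independent, $P=0$ and $l=N$.
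\end{proof}

\subsection{Countable closure and quasiminimality}
\begin{proof}[Proof of Theorem~\ref{ccp thm}]
Proposition~\ref{leaf prop}(a) says that every reflecting field is a closed subfield. By Lemma~\ref{reflect}, every countable set is contained in one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qm thm}]
Take a reflecting field $K$ as the base. Then $\Gamma_0$ is closed, hence strong. By Theorem~\ref{ccp thm} and Corollary~\ref{qm cor}, it suffices to show that $\C_\Gamma$ absorbs itself.

Let $f:A\to A'$, $\bar f$, $b$ and $V$ be as in Definition~\ref{absorb}. Let $\alpha$ be a basis of $A$ over $\Gamma_0$, and put $\alpha'=f(\alpha)$. Since $V$ is free of dimension $dn$, the tuple $\zeta=(\alpha,b)$ is independent over $\Gamma_0$ and $\delta(\zeta)=\delta(A)=\delta(A')$. Take $W^\circ$ from Proposition~\ref{leaf prop}(b).

The set $\{y\in V:(\alpha,y)\in W^\circ\}$ is Zariski-open in $V$ and contains $b$. Since $\bar f$ fixes $K$, it follows that $\{y\in\bar f(V):(\alpha',y)\in W^\circ\}$ is a non-empty Zariski-open subset of the balanced variety $\bar f(V)$. By $\Gamma$-closedness it contains some $b'\in\Gamma^n$. As $A'$ is strong,
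\[\delta(\alpha',b')\ge\delta(A')=\delta(\zeta).\]
So $(\alpha',b')$ is independent over $\Gamma_0$, and $b'$ is independent over $A'$, as required.
\end{proof}

We finish by recovering two refinements which the method of \cite{BK} also gives. Only the statement about automorphisms uses section~\ref{cat sec}.

\begin{corollary}
Let $\C_\Gamma$ be an analytic $\Gamma$-field in which $V\cap\Gamma^n$ is Zariski-dense in $V$ for all but countably many balanced $V$. Then $\C_\Gamma$ is quasiminimal. Moreover, every countable subset of $\C$ lies in a countable field $K$ such that $\Aut(\C_\Gamma/K)$ is transitive on $\C\smallsetminus K$.
\end{corollary}
\begin{proof}
Choose a reflecting $K$ which contains the given set and over which the exceptional varieties are defined. In the last proof, $V$ is not defined over $K$, since otherwise $\delta(b)\le0$, contrary to Proposition~\ref{leaf prop}(a). So $\bar f(V)$ is not exceptional, and that proof shows that $\C_\Gamma$ absorbs itself and is quasiminimal.

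Given $t,t'\notin K$, Proposition~\ref{extend}(a) gives an isomorphism $f:A\to A'$ between members of $\St(\C_\Gamma)$ with $f(t)=t'$. The pair $(K(A),A)$ is a base satisfying (B1). We can regard $\C_\Gamma$ as a $\Gamma$-field over it in two ways, by inclusion and through $f$. These two structures satisfy the hypotheses of Proposition~\ref{unique}, because an isomorphism over the new base is in particular one over $K$. So $f$ extends to an automorphism of $\C_\Gamma$.
\end{proof}

\end{document}
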